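\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\textbf{All-Order Quantum Corrections for a Braneworld Black Hole from the Full Trace Anomaly}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:}
We solve the trace equation for a tidally charged black hole on a high tension brane, keeping both central charges $a$ and $c$ of the trace anomaly. For every unitary conformal field content we classify, without using perturbation theory, the static, spherical, asymptotically flat black holes with $g_{tt}g_{rr}=-1$ and area $A>8a\hbar$. We obtain the Hawking temperature and the entropy to all orders in the back-reaction, as series with determined coefficients, an explicit domain of convergence and, for the entropy, an error bound. The logarithmic term is exactly $2(c-a)\ln A$ for every tidal charge, and all further corrections are proportional to $c(a-c)$.
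\end{abstract}
\maketitle
\newpage

\section{Introduction}

In braneworld gravity, matter lives on a four dimensional brane while the gravitational field extends into a bulk \cite{rs,review}. The Weyl curvature of the bulk enters the brane field equations as a traceless source \cite{sms}, so only the trace of these equations restricts the brane metric directly. Dadhich et al.\ \cite{dmpr} solved the trace equation for static spherical metrics with $g_{tt}g_{rr}=-1$ and found a black hole with a tidal charge of either sign. Jamil and Darabi \cite{jd} applied the tunneling expansion of Banerjee and Majhi \cite{bm} to this solution. They obtained series for the temperature and the entropy, with a logarithmic first correction to the latter. These series contain an undetermined constant at each order, their convergence is not addressed, and the final entropy formula is singular at zero tidal charge.

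The trace anomaly of the brane fields \cite{duff} can supply the missing input. It has an Euler part with central charge $a$ and a Weyl part with central charge $c$, and it is known to give the one-loop term $2(c-a)\ln A$ in the Schwarzschild entropy \cite{fursaev,bm2,sen}. Cai, Cao and Ohta \cite{cco} solved its back-reaction exactly for $c=0$ (see also \cite{cai,li}) and left the case $c\neq0$ open. That is the physical case, since a unitary conformal theory has $c>0$ and $1/3\le a/c\le31/18$ \cite{hm,hlmpr}.

Several partial results exist for $c\neq0$. Cognola et al.\ \cite{cognola} wrote down the equation and considered it at first order for $a=c$. Fernandes \cite{fernandes} solved it through second order at zero charge, with rotation included, and found the static entropy to first order. Exact black holes are known at $a=c$ \cite{calza}, most recently those of An and Chen \cite{an}, who also tune the cosmological constant. For $a=c$ the equation has the same form as on a brane with induced gravity, where it was reduced to quadratures in \cite{kpz}. Anderson and Mull \cite{am} used the trace equation at the horizon to restrict zero temperature black holes. Both charges have also been studied in a different theory with an additional scalar field \cite{tello}. For general $a$ and $c$, as noted in \cite{an}, only series expansions have been available, and they leave the global properties of the solutions unsettled.

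In the present paper we treat general $a$ and $c$ with arbitrary tidal charge. We construct the metric to all orders and prove that the expansion converges. We then find a necessary and sufficient condition, Eq.~(\ref{exist}), for a given horizon radius and temperature to belong to an asymptotically flat black hole. Finally we derive the complete temperature (\ref{T}) and entropy (\ref{S}), with the error bound (\ref{error}).

\section{The Model}

We set the four dimensional Newton constant to one and keep $\hbar$. The metric on the brane is taken to be
\begin{equation}\label{metric}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-r^2\psi(r).
\end{equation}
The classical solution \cite{dmpr} is $f=1-2M/r+Q/r^2$, where the tidal charge $Q$ is $q/\tilde M_p^2$ in the notation of \cite{jd}. Its horizon radius and temperature are
\begin{equation}\label{classical}
r_0=M+\sqrt{M^2-Q},\qquad T_H=\frac{\hbar}{4\pi r_0}\Big(1-\frac{Q}{r_0^2}\Big).
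\end{equation}

We place conformal quantum fields on the brane, set the brane cosmological constant to zero, and take the high tension limit, in which terms quadratic in the stress tensor are dropped. The field equations \cite{sms} and the anomaly \cite{duff} read
\begin{equation}\label{field}
G_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle-\mathcal E_{\mu\nu},\qquad
\mathcal E^\mu{}_\mu=0,\qquad
\langle T^\mu{}_\mu\rangle=\frac{\hbar}{16\pi^2}\big(c\,C^2-a\,\mathcal G\big).
\end{equation}
Here $\mathcal E_{\mu\nu}$ is the projected bulk Weyl tensor, $C^2$ is the square of the brane Weyl tensor and $\mathcal G$ is the Gauss-Bonnet invariant. We use the scheme without a $\Box R$ term. Any metric obeying the trace of (\ref{field}) obeys all of (\ref{field}), with the traceless and conserved tensor $\mathcal E_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle-G_{\mu\nu}$. The form (\ref{metric}) is the assumption that closes the system, as it is in \cite{dmpr,cco,an}. All results below refer to this model.

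We assume $0<c<9a$, which covers every unitary theory, and write
\begin{equation}
\alpha=\frac{\hbar a}{\pi},\quad \gamma=\frac{\hbar c}{\pi},\quad
\delta=\alpha-\gamma,\quad \lambda=\max(\alpha,\gamma),\quad k=\frac ca .
\end{equation}
A prime denotes $d/dr$ and a dot denotes $d/d\ln r$. For the metric (\ref{metric}),
\begin{equation}
R=\frac{(r^4\psi)''}{r^2},\qquad \mathcal G=\frac{2(r^4\psi^2)''}{r^2},\qquad
C^2=\frac{w^2}{3},\qquad w=\ddot\psi+\dot\psi .
\end{equation}
The trace of (\ref{field}) is $2R=\alpha\mathcal G-\gamma C^2$, and it becomes
\begin{equation}\label{master}
h''=-\frac{\gamma}{6}r^2w^2,\qquad h=r^4(\psi-\alpha\psi^2).
\end{equation}
In particular $h$ is concave. By a \emph{black hole} we mean a smooth solution on $[r_+,\infty)$ with $f(r_+)=0$, with $f>0$ for $r>r_+$, and with $\psi,\dot\psi,\ddot\psi\to0$ at infinity. The last condition says that the curvature tends to zero.

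Equation (\ref{master}) is unchanged when $r$ is rescaled at fixed $\psi$. We therefore look for a solution that depends on $r$ only through the two classical terms:
\begin{equation}\label{series}
\psi=\Psi(u,v)=\sum_{m+n\ge1}\psi_{mn}u^mv^n,\qquad
u=\frac{2M}{r^3},\quad v=-\frac{Q}{r^4},\quad \psi_{10}=\psi_{01}=1 .
\end{equation}
The monomial $u^mv^n$ is proportional to $r^{-N}$ with $N=3m+4n$. The operation $\psi\mapsto r^{-2}(r^4\psi)''$ multiplies it by $(N-3)(N-4)$, and $\psi\mapsto w$ multiplies it by $N(N-1)$. The linear terms thus satisfy (\ref{master}) identically. For $m+n\ge2$ we have $N\ge6$, and (\ref{master}) gives
\begin{equation}\label{rec}
\begin{split}
\psi_{mn}&=\sum B(N_1,N_2)\,\psi_{m_1n_1}\psi_{m_2n_2},\\
B(N_1,N_2)&=\alpha-\gamma\,\frac{N_1(N_1-1)N_2(N_2-1)}{6(N-3)(N-4)} .
\end{split}
\end{equation}
The sum runs over ordered splittings $(m,n)=(m_1,n_1)+(m_2,n_2)$ into nonzero pairs, and $N_i=3m_i+4n_i$. This fixes every coefficient. The values
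\begin{equation}\label{Bvalues}
B(3,N_2)=\delta,\qquad B(4,N_2)=\delta-\gamma\frac{N_2-3}{N_2+1},\qquad B(6,6)=\delta-\frac{13}{12}\gamma
\end{equation}
give $\psi_{20}=\delta$, $\psi_{11}=2\delta$, $\psi_{02}=\delta-\gamma/5$, and then
\begin{equation}\label{low}
\begin{split}
\Psi-\delta\Psi^2={}&u+v-\frac{\gamma}{5}v^2-\gamma\delta\Big(\frac67u^2v+2uv^2+\frac{10}{9}v^3\Big)\\
&+\frac29\gamma^2v^3-\frac{13}{12}\gamma\delta^2u^4+\ldots
\end{split}
\end{equation}
The dots stand for quartic terms containing $v$ and for terms of higher degree. At $v=0$ one finds $\Psi=u+\delta u^2+2\delta^2u^3+\ldots$, in agreement with the static limit of \cite{fernandes}.

We prove convergence by the method of majorants, as in Poincar\'e's linearization of a non-resonant node \cite{arnold}. Since $N_1,N_2\ge3$, we have
\[
\frac{N}{N_1N_2}\le\frac23,\qquad \frac{N-1}{(N_1-1)(N_2-1)}\le\frac54,\qquad
\frac{N}{N-3}\le2,\qquad \frac{N-1}{N-4}\le\frac52 .
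\]
The two terms of $B$ have opposite signs, so
\begin{equation}
\frac{N(N-1)\,|B(N_1,N_2)|}{N_1(N_1-1)N_2(N_2-1)}\le\frac56\lambda .
\end{equation}
For complex $u,v$ let $W_j=\sum_{m+n=j}N(N-1)|\psi_{mn}u^mv^n|$. Then $W_1=6|u|+12|v|$ and $W_j\le\frac56\lambda\sum_{i=1}^{j-1}W_iW_{j-i}$. By induction, $\sum_jW_j$ is bounded term by term by the power series solution of $W=W_1+\frac56\lambda W^2$, namely
\[
W=\frac{3}{5\lambda}\Big(1-\sqrt{1-20\lambda(|u|+2|v|)}\Big).
\]
The nonlinear terms have $N(N-1)\ge30$, so their sum is at most $(W-W_1)/30=\lambda W^2/36$. We conclude that the series (\ref{series}) and the series for $\dot\psi$ and $\ddot\psi$ converge absolutely and uniformly, and that
\begin{equation}\label{conv}
|\Psi-u-v|\le\frac{1}{100\lambda},\qquad\text{on the domain}\qquad |u|+2|v|\le\frac1{20\lambda}.
\end{equation}
On this domain (\ref{series}) is an exact solution of (\ref{master}) with mass $M$ and tidal charge $Q$.

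\section{Hawking Temperature Corrections}

In ingoing null coordinates, the Hamilton-Jacobi action $I$ of an outgoing massless quantum of energy $\omega$ obeys $\partial_rI=2\omega/f$. The pole at the horizon gives $\mathrm{Im}\,I=2\pi\omega/f'(r_+)$. The tunneling factor $e^{-2\,\mathrm{Im}\,I/\hbar}$ is therefore thermal, with
\begin{equation}\label{kappa}
T=\frac{\hbar\kappa}{2\pi},\qquad \kappa=\frac12f'(r_+)\ge0 ,
\end{equation}
where $f$ is the corrected metric function. We first determine which pairs $(r_+,\kappa)$ occur, without expanding in $\hbar$. We take $r_+^2>2\alpha$, which is the range in which the $c=0$ black holes of \cite{cco} exist.

Introduce the variables
\begin{equation}\label{XYZ}
X=1-2\alpha\psi,\qquad Y=X+\frac{\dot X}{2}=1+\frac{\alpha f'}{r},\qquad Z=X+\frac{\gamma w}{3}.
\end{equation}
These definitions imply $\ddot X+\dot X=-6(Z-X)/k$, or
\begin{equation}\label{flow}
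\dot X=2(Y-X),\qquad \dot Y=Y-X-\frac3k(Z-X).
\end{equation}
Since $h=r^4(1-X^2)/4\alpha$, Eq.~(\ref{master}) reads
\begin{equation}\label{convex}
\frac{(r^4X^2)''}{r^2}=12+\frac6k(Z-X)^2 .
\end{equation}
The left side equals $2X(\ddot X+\dot X)+2\dot X^2+12X\dot X+12X^2$. Substituting (\ref{flow}) turns (\ref{convex}) into the algebraic relation
\begin{equation}\label{Delta}
Z^2=\Delta(X,Y)\equiv X^2+\frac{2k}{3}\big(2Y^2+2XY-X^2-3\big).
\end{equation}
Thus (\ref{master}) is equivalent to (\ref{flow}) and (\ref{Delta}). Differentiating $\Delta$ with the help of (\ref{flow}), we find
\begin{equation}\label{key}
\dot\Delta=\frac43\Big[(9-k)XY+k(2Y-X)^2\Big]-4(X+2Y)Z .
\end{equation}
At the horizon $X=1-2\alpha/r_+^2>0$ and $Y=1+2\alpha\kappa/r_+>0$. By (\ref{convex}), the quantity $4r^3XY=(r^4X^2)'$ increases with $r$. Hence $X$ and $Y$ stay positive for as long as the solution exists. The bracket in (\ref{key}) is then positive, because $k<9$. The rest of the argument has five steps.

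(i) \emph{Necessity and uniqueness.} Consider a smooth solution on $[r_+,\infty)$ whose curvature tends to zero. At a zero of $Z$ we would have $\dot\Delta=2Z\dot Z=0$, which contradicts (\ref{key}). Since $Z\to1$ at infinity, $Z=\sqrt\Delta>0$ on all of $[r_+,\infty)$. In particular $\Delta>0$ at the horizon. With $Z=\sqrt\Delta$, the system (\ref{flow}) is analytic in the open set $\mathcal D=\{X>0,\,Y>0,\,\Delta>0\}$. The solution is therefore analytic and is fixed by $(r_+,\kappa)$.

(ii) \emph{Existence out to infinity.} Conversely, take horizon data with $\Delta>0$ and solve (\ref{flow}) outwards with $Z=\sqrt\Delta$. Define
\begin{equation}
\begin{split}
\Phi(X,Y)&=\frac6k\Big(\sqrt{\max(\Delta,0)}-X\Big),\\
V(X)&=\int_1^X\Phi(y,y)\,dy,\qquad E=\frac12\dot X^2+V(X),
\end{split}
\end{equation}
so that $\ddot X+\dot X+\Phi(X,Y)=0$. Because $\Delta(y,y)=y^2+2k(y^2-1)$, the function $\Phi(y,y)$ has the sign of $y-1$ for $y>0$ and grows linearly at large $y$. So $V$ is nonnegative, strictly monotonic on each side of $X=1$, and unbounded as $X\to\infty$. For positive arguments $\Phi$ is nondecreasing in $Y$, and therefore
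\begin{equation}\label{lyap}
\dot E=-\dot X^2-2(Y-X)\big[\Phi(X,Y)-\Phi(X,X)\big]\le-\dot X^2 .
\end{equation}
It follows that $X$ and $Y$ are bounded above. On a finite range of $r$ they are also bounded away from zero, since $r^3XY$ increases. On such a range (\ref{key}) gives $\dot\Delta>0$ whenever $\Delta$ is small enough, so $\Delta$ is bounded away from zero too. The solution thus remains in a compact subset of $\mathcal D$ on every finite range, and it exists for all $r\ge r_+$.

(iii) \emph{Asymptotic flatness.} By (\ref{lyap}), $\int\dot X^2\,d\ln r$ is finite. As $\ddot X$ is bounded, $\dot X\to0$. Since $E$ has a limit, so does $V(X)$, and the strict monotonicity of $V$ on each side of $1$ gives a limit $X_\infty$ for $X$. This limit is not zero, because $\Delta(0,0)=-2k<0$. Now $\ddot X\to-\Phi(X_\infty,X_\infty)$, and this must vanish since $\dot X\to0$. Hence $X_\infty=1$, and $\psi,\dot\psi,\ddot\psi\to0$.

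(iv) \emph{Absence of a further horizon.} At a point where $f<1$ and $f'=0$ we have $X<1$ and $Y=1$. There $\Delta=X^2-\frac{2k}{3}(1-X)^2$, so $Z<X$, and (\ref{flow}) gives $\alpha f''=\dot Y>0$. Consequently $f$ increases strictly from $r_+$ for as long as $f<1$, also when $\kappa=0$. Suppose that $f$ reaches $1$ at $r_1$. Then $h(r_1)=0$, while $h(r_+)=r_+^2-\alpha>0$. Concavity forces $h<0$ for $r>r_1$, which means $X>1$ and $f>1$. In either case $f>0$ for all $r>r_+$.

(v) \emph{Mass and charge.} The map $(u,v)\mapsto(\psi,\dot\psi)=(\Psi,-3u\Psi_u-4v\Psi_v)$ has Jacobian $-1$ at the origin, so it covers a neighborhood of $(0,0)$. At a sufficiently large radius the data of our solution therefore agree with those of (\ref{series}) for some real $M$ and $Q$, and both solutions have $Z>0$. By uniqueness and analyticity they coincide at every $r\ge r_+$ that lies in the domain (\ref{conv}).

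Inserting the horizon values of $X$ and $Y$ in (\ref{Delta}), we arrive at the following classification. \emph{For $0<c<9a$ and $r_+^2>2\alpha$, a black hole with radius $r_+$ and surface gravity $\kappa\ge0$ exists if and only if}
\begin{equation}\label{exist}
(r_+^2-2\alpha)^2+8\gamma\kappa r_+^3+\frac{8\alpha\gamma}{3}\big(2\kappa^2r_+^2-2\kappa r_+-1\big)>0 .
\end{equation}
\emph{It is unique, it is analytic across the horizon, and it is the continuation of the series (\ref{series}).}

In terms of the area $A=4\pi r_+^2$, an extremal black hole exists in this range exactly when
\begin{equation}\label{extremal}
\frac{A}{4\hbar}>2a+\sqrt{\frac{8ac}{3}} .
\end{equation}
The left side of (\ref{exist}) increases with $\kappa$, so every temperature occurs above this area. The necessity of (\ref{extremal}) is a local restriction of the kind found in \cite{am}. Steps (ii)--(iv) show that it is also sufficient.

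Concavity gives exact bounds on the mass as well. At infinity $h=2Mr-Q+O(r^{-2})$. A concave function lies below its asymptote and has a slope at least as large. Using $h(r_+)=r_+^2-\alpha$ and $h'(r_+)=2r_+-2\kappa(r_+^2-2\alpha)$, we get
\begin{equation}\label{bounds}
\frac{r_+^2+Q-\alpha}{2r_+}\le M\le r_+-\kappa(r_+^2-2\alpha).
\end{equation}
Both inequalities become the equalities of \cite{cco} at $c=0$.

We next express $M$ and $T$ through $r_+$ and $Q$, which requires solving $\Psi(u,v)=\psi$ for $u$. Let $\psi$ and $v$ be complex, with
\begin{equation}\label{eta}
\eta\equiv25\lambda\big(|\psi|+3|v|\big)<1 .
\end{equation}
On the circle $|u|=1/(20\lambda)-2|v|$ we have $|u+v-\psi|>1/(100\lambda)$, and the point $u=\psi-v$ lies inside. By (\ref{conv}) and Rouch\'e's theorem, there is exactly one root $u=U(\psi,v)$ in the closed disc, and it is interior and simple. Hence $U$ is holomorphic on the domain (\ref{eta}), and
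\begin{equation}\label{Ubound}
|U-\psi+v|\le\frac1{100\lambda},\qquad U_\psi=\frac1{\Psi_u}\neq0 .
\end{equation}
For real arguments $U$ is real and $U_\psi>0$. The domain (\ref{eta}) is a union of polydiscs centered at the origin, so the Taylor series $U=\sum U_{mn}\psi^mv^n$ converges absolutely throughout it. Its coefficients follow from (\ref{rec}) by series inversion. Each $U_{mn}(\alpha,\gamma)$ is a homogeneous polynomial of degree $m+n-1$ with rational coefficients. From (\ref{low}),
\begin{equation}\label{U}
\begin{split}
U={}&\psi-v-\delta\psi^2+\frac\gamma5v^2+\frac{2\gamma\delta}{7}\big(3\psi^2v+\psi v^2\big)\\
&-\frac{2\gamma}{63}(\delta+7\gamma)v^3+\frac{13}{12}\gamma\delta^2\psi^4+\ldots,
\end{split}
\end{equation}
where the dots have the same meaning as before.

From now on $\psi$ and $v$ take their horizon values,
\begin{equation}
\psi=\frac1{r_+^2},\qquad v=-\frac{x}{r_+^2},\qquad x\equiv\frac{Q}{r_+^2},
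\end{equation}
and we assume $\eta\le5/8$, which implies $r_+^2\ge40\lambda$. For any black hole, (\ref{bounds}) gives $-|v|\le u\le2\psi$ at the horizon. Then $|u|+2|v|\le2(\psi+3|v|)\le1/(20\lambda)$. The series (\ref{series}) thus describes the whole exterior, and $u$ must be the root found above:
\begin{equation}\label{M}
M=\frac{r_+^3}{2}\,U(\psi,v)=\frac{r_+}{2}\Big[1+x-\frac{\delta-\gamma x^2/5}{r_+^2}+O(\hbar^2)\Big].
\end{equation}
Conversely, by (i) and (iv), the series with this mass is a black hole whenever its $\kappa$ is nonnegative.

Differentiating $f(r_+)=0$ at fixed $Q$, with $\partial f/\partial M=-2/(r_+U_\psi)$, yields
\begin{equation}\label{dM}
\Big(\frac{\partial M}{\partial r_+}\Big)_Q=\kappa\,r_+U_\psi .
\end{equation}
Equations (\ref{kappa}), (\ref{M}) and (\ref{dM}) now give the Hawking temperature to all orders,
\begin{equation}\label{T}
T=\frac{\hbar r_+}{4\pi}\,\frac{3U-2\psi U_\psi-4vU_v}{U_\psi}.
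\end{equation}
Its expansion converges, because $U_\psi$ has no zero in the domain (\ref{eta}). It begins with
\begin{equation}\label{T1}
T=\frac{\hbar}{4\pi r_+}\Big[1-x+\frac{\hbar}{\pi r_+^2}\Big((a-c)(3-2x)-cx^2\Big)+O(\hbar^2)\Big].
\end{equation}

In \cite{jd} the ratio $T_H/T$ is assumed to be a series in $\hbar/M^2$ with constant coefficients. To compare, we hold $M$ and $Q$ fixed, away from extremality. Equation (\ref{M}) gives $r_+-r_0=(\delta-\gamma x^2/5)/[r_0(1-x)]+O(\hbar^2)$, and (\ref{T1}) becomes
\begin{equation}\label{compare}
\frac{T_H}{T}=1+\frac{\hbar}{M^2}\,\frac{(1+x)^2}{2\pi(1-x)^2}
\Big[(c-a)(1-x+x^2)+\frac c5x^2(2-x)\Big]+O(\hbar^2).
\end{equation}
At $Q=0$ the coefficient is $(c-a)/2\pi$, the known Schwarzschild value \cite{fursaev,bm2}. In general it varies with $Q/M^2$. Constant coefficients therefore cannot describe the back-reaction in this model.

\section{Entropy Corrections}

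Following \cite{jd,cco}, we define the entropy by the first law $dM=T\,dS$ at fixed $Q$. This determines $S$ up to an additive function $s(Q)$.

The integration can be carried out to arbitrarily large radius. Indeed, $\eta$ decreases as $r_+$ grows. Moreover, at a zero of $\partial M/\partial r_+$, differentiating $f(r_+)=0$ twice gives $\partial^2M/\partial r_+^2=r_+U_\psi f''(r_+)/2$, which is positive by (iv). So if $\kappa\ge0$ at one radius, then $\kappa>0$ at all larger radii.

The surface gravity cancels between (\ref{kappa}) and (\ref{dM}). With $S_0=A/4\hbar=\pi r_+^2/\hbar$ we obtain the exact relation
\begin{equation}\label{dS}
\Big(\frac{\partial S}{\partial S_0}\Big)_Q=U_\psi=\sum_{m\ge1,\;n\ge0}m\,U_{mn}\,(-Q)^n\,(r_+^2)^{1-m-2n},
\end{equation}
which remains regular at extremality. A logarithm arises on integration only if $m+2n=2$. Since $m\ge1$, the only such term is $(m,n)=(2,0)$, for which $U_{20}=-\delta$. Neither the tidal charge nor any higher order can therefore change the coefficient of the logarithm.

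Since $U_{11}=0$, the remaining corrections have $m+n=i+2$ with $i\ge1$. Let $U^{(j)}$ be the homogeneous part of $U$ of degree $j$. Integrating from infinity, the term of order $\hbar^i$ in the entropy is
\begin{equation}\label{Ii}
I_i=-\frac{\pi}{\hbar}\int_{r_+^2}^\infty U^{(i+2)}_\psi\Big(\frac1\rho,-\frac Q{\rho^2}\Big)\,d\rho=\frac{\sigma_i(x)}{S_0^{\,i}},
\end{equation}
where
\begin{equation}\label{sigma}
\sigma_i(x)=-\sum_{n=0}^{i+1}\frac{i+2-n}{i+n}\,U_{i+2-n,\,n}(a,c)\,(-x)^n .
\end{equation}
Here the polynomials $U_{mn}$ are evaluated at $(a,c)$ in place of $(\alpha,\gamma)$.

All the $\sigma_i$ have a common factor. For $\gamma=0$, the recursion (\ref{rec}) says $\Psi=u+v+\alpha\Psi^2$. Then $U=\psi-v-\alpha\psi^2$, and every $\sigma_i$ vanishes. For $\delta=0$, we have $B(3,N_2)=0$ by (\ref{Bvalues}). Each product contributing to a $\psi_{mn}$ with $m\ge1$ contains a factor with $m_i\ge1$. By induction on $m+n$, that factor is either zero or $\psi_{10}$, and in the latter case $B=0$. Hence $\Psi=u+\Psi(0,v)$, so $U_\psi=1$ and again every $\sigma_i$ vanishes. As a polynomial in $a$ and $c$, each $\sigma_i$ is therefore divisible by $c(a-c)$.

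It remains to bound the terms. Cauchy's estimate in the overall scale of $(\psi,v)$, applied to (\ref{Ubound}), gives $|U^{(j)}|\le\eta^j/(100\lambda)$ for $j\ge2$. By homogeneity this holds for all complex $(\psi,v)$. A second Cauchy estimate, on a circle of radius $\eta/[25\lambda(j-1)]$ around $\psi$, gives
\begin{equation}
|U^{(j)}_\psi|\le\frac j4\Big(\frac{j}{j-1}\Big)^{j-1}\eta^{j-1}\le\frac{ej}{4}\,\eta^{j-1}.
\end{equation}
Along the path in (\ref{Ii}), $\eta$ is at most its horizon value times $r_+^2/\rho$. It follows that $|I_i|\le\frac{e(i+2)}{4i}S_0\,\eta^{i+1}\le\frac{3e}{4}S_0\,\eta^{i+1}$. This also justifies integrating term by term.

Collecting these results, \emph{every black hole with}
\begin{equation}\label{domain}
S_0\ge40\max(a,c)\,\big(1+3|x|\big),\qquad x=\frac{4\pi Q}{A},
\end{equation}
\emph{which is the condition $\eta\le5/8$, has the entropy}
\begin{equation}\label{S}
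S=\frac{A}{4\hbar}+2(c-a)\ln\frac{A}{4\hbar}+\sum_{i=1}^\infty\sigma_i(x)\Big(\frac{4\hbar}{A}\Big)^i+s(Q).
\end{equation}
\emph{The $\sigma_i$ are the polynomials (\ref{sigma}), and each is divisible by $c(a-c)$. The series converges absolutely, and for every $p\ge0$}
\begin{equation}\label{error}
\sum_{i>p}\frac{|\sigma_i(x)|}{S_0^{\,i}}\le\frac{3e}{4}\,S_0\,\frac{\eta^{p+2}}{1-\eta},
\qquad \eta=\frac{25\max(a,c)(1+3|x|)}{S_0}.
\end{equation}

From (\ref{U}), the first coefficients are
\begin{equation}\label{first}
\sigma_1(x)=\frac{2}{21}\,c(a-c)\,x(9-x),\qquad \sigma_2(0)=-\frac{13}{6}\,c\,(a-c)^2 .
\end{equation}
The $1/A$ correction is thus entirely an effect of the tidal charge. The limit $Q\to0$ is regular and gives
\begin{equation}
S=S_0+2(c-a)\ln S_0-\frac{13\,c\,(a-c)^2}{6S_0^2}+O(S_0^{-3})+\text{const}.
\end{equation}
For $c\to0$, Eq.~(\ref{S}) reduces to the entropy of \cite{cco}. For $a=c$ the area law is exact at every fixed $Q$, although the metric and the temperature are corrected when $Q\neq0$.

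If energy conservation is included in the tunneling process as in \cite{pw}, a quantum that carries no tidal charge is emitted with the factor
\begin{equation}
\exp\Big[-\int_0^\omega\frac{d\omega'}{T(M-\omega',Q)}\Big]=\exp\big[S(M-\omega,Q)-S(M,Q)\big].
\end{equation}
The function $s(Q)$ cancels here, so (\ref{S}) fixes this factor completely.

As an example, $N_0$ conformal scalars, $N_{1/2}$ Weyl fermions and $N_1$ vectors have \cite{duff}
\begin{equation}
a=\frac{2N_0+11N_{1/2}+124N_1}{720},\qquad c=\frac{N_0+3N_{1/2}+12N_1}{120}.
\end{equation}
The standard model content $(4,45,12)$, treated as free and conformal, gives $a=1991/720$ and $c=283/120$. The logarithmic coefficient is then $-293/360$. At $Q=0$, condition (\ref{domain}) holds for all horizon radii above six Planck lengths.

\section{Conclusion}

We have determined the back-reaction of the full trace anomaly on the tidally charged braneworld black hole, for every unitary conformal field content. Inequality (\ref{exist}) classifies the black holes with $A>8a\hbar$ non-perturbatively. On the domain (\ref{domain}), the temperature and the entropy are convergent series whose coefficients are fixed by $a$ and $c$. They are valid for positive, zero and negative tidal charge, up to and including extremality. This replaces the undetermined series of \cite{jd}, removes the restriction $c=0$ of \cite{cco}, and extends the static results of \cite{fernandes} to all orders and to nonzero charge.

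The results are exact within the model of Sec.~II. That model omits graviton loops and finite tension effects and assumes $g_{tt}g_{rr}=-1$. As for the classical solution, we have not constructed the bulk. The charge independence of the logarithm refers to a fixed tidal charge. It is a different statement from the one-loop result for electrically charged black holes \cite{sen}, where the charge is scaled with the mass and there is no bulk Weyl source. The function $s(Q)$ and the thermodynamics of rotating solutions remain to be determined.

\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
\bibitem{review} R. Maartens and K. Koyama, Living Rev. Rel. \textbf{13}, 5 (2010).
\bibitem{sms} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D \textbf{62}, 024012 (2000).
\bibitem{dmpr} N. Dadhich, R. Maartens, P. Papadopoulos and V. Rezania, Phys. Lett. B \textbf{487}, 1 (2000).
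\bibitem{jd} M. Jamil and F. Darabi, \emph{Quantum Corrections for a Braneworld Black Hole}, arXiv:1102.4938.
\bibitem{bm} R. Banerjee and B. R. Majhi, JHEP \textbf{06}, 095 (2008).
\bibitem{duff} M. J. Duff, Class. Quant. Grav. \textbf{11}, 1387 (1994).
\bibitem{fursaev} D. V. Fursaev, Phys. Rev. D \textbf{51}, 5352 (1995).
\bibitem{bm2} R. Banerjee and B. R. Majhi, Phys. Lett. B \textbf{674}, 218 (2009).
\bibitem{sen} A. Sen, JHEP \textbf{04}, 156 (2013).
\bibitem{cco} R.-G. Cai, L.-M. Cao and N. Ohta, JHEP \textbf{04}, 082 (2010), arXiv:0911.4379.
\bibitem{cai} R.-G. Cai, Phys. Lett. B \textbf{733}, 183 (2014).
\bibitem{li} R. Li, \emph{Logarithmic entropy of black hole in gravity with conformal anomaly from quantum tunneling approach}, arXiv:1112.3410.
\bibitem{hm} D. M. Hofman and J. Maldacena, JHEP \textbf{05}, 012 (2008).
\bibitem{hlmpr} D. M. Hofman, D. Li, D. Meltzer, D. Poland and F. Rejon-Barrera, JHEP \textbf{06}, 111 (2016).
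\bibitem{cognola} G. Cognola, R. Myrzakulov, L. Sebastiani and S. Zerbini, Phys. Rev. D \textbf{88}, 024006 (2013).
\bibitem{fernandes} P. G. S. Fernandes, Phys. Rev. D \textbf{108}, L061502 (2023), arXiv:2305.10382.
\bibitem{calza} M. Calz\'a, A. Casalino and L. Sebastiani, Phys. Dark Univ. \textbf{37}, 101066 (2022).
\bibitem{an} Y.-S. An and Y.-L. Chen, \emph{Kiselev black hole from semiclassical gravity with conformal anomaly}, arXiv:2611.34026.
\bibitem{kpz} G. Kofinas, E. Papantonopoulos and V. Zamarias, \emph{Black Hole Solutions in Braneworlds with Induced Gravity}, arXiv:hep-th/0208207.
\bibitem{am} P. R. Anderson and C. D. Mull, \emph{Constraints on Black Holes in Classical and Semiclassical Theories of Gravity}, arXiv:gr-qc/9707026.
\bibitem{tello} F. Tello-Ortiz, A. V\'asquez, K. Bamba and G. Mustafa, \emph{Central charges as black-hole hair in weakly coupled trace-anomaly gravity}, arXiv:2611.30708.
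\bibitem{arnold} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations} (Springer, 1988), Ch.~5.
\bibitem{pw} M. K. Parikh and F. Wilczek, Phys. Rev. Lett. \textbf{85}, 5042 (2000).
\end{thebibliography}

\end{document}
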